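\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{remark}[lemma]{Remark}

\def\RR{\mathbb{R}}
\def\vol{{\rm Vol}}

\begin{document}
\title{A note on Godbersen's inequality for $n$ different bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a convex body we mean a compact convex subset of $\RR^n$ which has interior points. The mixed volume $V(K_1,\dots,K_n)$ is the polarization of volume with respect to Minkowski addition: it is symmetric, Minkowski linear in each argument, and $V(K,\dots,K)=\vol(K)$. It is positive on convex bodies and satisfies the Alexandrov--Fenchel inequality. We write $K[j]$ for $j$ copies of $K$, and refer to \cite{Schneider} for background. The letter $C$ denotes absolute constants, whose value may change from line to line.

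In 1938 Godbersen \cite{God} conjectured that
\[ V(-K[k],K[n-k])\le \binom nk \vol(K), \]
the constant being that of the simplex. The bound $n^n/(k^k(n-k)^{n-k})$ was obtained in \cite{AEFO}, and Artstein-Avidan \cite{AA} proved the conjecture on average over $k$ (see also \cite{AP}). It was recently settled by Kotrbat\'y and Mouamine \cite{KM}, and the equality cases were completed in \cite{FPS,FKMW}.

The inequality says that reflecting $k$ of the arguments of $V(K,\dots,K)$ costs at most a factor $\binom nk$. It is natural to ask whether the arguments need to be equal.

\begin{conj}[Polarized Godbersen inequality]\label{conj}
For any convex bodies $K_1,\dots,K_n\subset\RR^n$ and any $1\le k\le n-1$,
\[ V(-K_1,\dots,-K_k,K_{k+1},\dots,K_n)\le \binom nk V(K_1,\dots,K_n). \]
\end{conj}

Reflecting all the bodies changes nothing, so one may assume $k\le n/2$. The case $k=1$ follows from the inclusion $-K\subset nK$ for centered $K$, and iterating it gives the constant $n^k$. Artstein-Avidan, Chor and Ostrover \cite[Corollary 4.2]{ACO} proved the inequality when all the bodies in one of the two groups coincide.

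In this note we show that Conjecture \ref{conj} is asymptotically true, with no assumption on the bodies, for $k$ up to $n$ divided by a power of $\log n$.

\begin{theorem}\label{main}
Let $1\le k\le n/2$ and put $\theta=(k/n)^{1/9}$. For any convex bodies $K_1,\dots,K_n\subset \RR^n$,
\[ V(-K_1,\dots,-K_k,K_{k+1},\dots,K_n)\le \exp\big(C\theta+Cke^{-1/\theta}\big)\binom nk V(K_1,\dots,K_n). \]
In particular, for all $k\le n/(2\log n)^9$,
\[ V(-K_1,\dots,-K_k,K_{k+1},\dots,K_n)\le \Big(1+\frac{C}{\log n}\Big)\binom nk V(K_1,\dots,K_n). \]
\end{theorem}

Thus in this range $n$ copies of a simplex are asymptotically extremal among all $n$-tuples of convex bodies. We do not prove Conjecture \ref{conj} itself, and for $k$ proportional to $n$ our error factor is still exponential in $k$.

For the rest of the note we fix $K_{k+1},\dots,K_n$ and abbreviate
\[ W(A_1,\dots,A_k)=V(A_1,\dots,A_k,K_{k+1},\dots,K_n),\qquad D=W(K_1,\dots,K_k). \]
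The main new ingredient is the following sharp inequality.

\begin{theorem}\label{blend}
For every $\delta\in(0,1)$ there are $t_1,\dots,t_k>0$ with $t_1\cdots t_k=1$ such that every convex combination $L$ of $t_1K_1,\dots,t_kK_k$ satisfies
\[ W\big(\delta t_1K_1+(1-\delta)L,\ \dots,\ \delta t_kK_k+(1-\delta)L\big)\le W(K_1,\dots,K_k). \]
\end{theorem}

For $k=n$ and $\delta\to0$ this becomes Gurvits' van der Waerden inequality for mixed volumes \cite{Gur}. For boxes it concerns the permanent of a matrix whose rows are all moved towards a common row. Monotonicity of the permanent along such a segment was studied by Friedland and Minc \cite{FM}, and it can fail in the doubly stochastic normalization \cite{Wan}. For us it is essential that a single scaling works for all $L$.

The link with reflections is the next lemma. It is \cite[Theorem 4.1]{ACO}, and is proved there by the product space argument of \cite{KM}. Here $A_I$ denotes the list $(A_i)_{i\in I}$.

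\begin{lemma}[Artstein-Avidan, Chor and Ostrover]\label{aco}
For any convex bodies $A_1,\dots,A_n\subset\RR^n$,
\[ V(A_1,\dots,A_n)\,W(-K_1,\dots,-K_k)\le\sum_{|I|=k}V(A_{I^c},K_1,\dots,K_k)\,W(A_I). \]
\end{lemma}

We shall choose the $A_i$ among $K_1,\dots,K_k$. The right hand side then samples $k$ bodies without replacement, whereas Theorem \ref{blend} controls sampling with replacement. A one-dimensional lemma passes from one to the other. For an integer $j\geq 0$ let
\[ b_{M,p}(j)=\binom Mj p^j(1-p)^{M-j},\qquad P_\Lambda(j)=e^{-\Lambda}\frac{\Lambda^j}{j!},\qquad
\pi_\Lambda(j)=(1-\delta)P_\Lambda(j)+\delta P_\Lambda(j-1), \]
where $P_\Lambda(-1)=0$.

\begin{lemma}\label{site}
There is an absolute constant $\theta_0\in(0,1/8)$ with the following property. Let $0<\theta\le\theta_0$, $p=\theta^9$, $\delta=\theta^2$ and $\eta=e^{-1/\theta}$. There exist a function $\omega:\{1,2,\dots\}\to(0,\infty)$ and, for each integer $M\ge1$, a positive measure $\rho_M$ on $[(1-4\theta)pM,\infty)$ of mass at most $1+C\eta$, such that
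\[ b_{M,p}(j)\,\frac{\omega(M+1-j)}{\omega(M)}\le\int\pi_\Lambda(j)\,d\rho_M(\Lambda),\qquad 0\le j\le M. \]
\end{lemma}

We also record two elementary estimates. The function $m(\Lambda)=\max_jP_\Lambda(j)=P_\Lambda(\lfloor\Lambda\rfloor)$ is continuous, and between integers its logarithmic derivative is $\lfloor\Lambda\rfloor/\Lambda-1\in[-1/\Lambda,0]$. So $m(\Lambda)$ is non-increasing and $\Lambda m(\Lambda)$ is non-decreasing. Since $b_{M,p}(j)=P_{pM}(j)P_{(1-p)M}(M-j)/P_M(M)$, we get
\begin{equation}\label{crude}
b_{M,p}(j)\le \frac{P_{pM}(j)}{1-p}\le\frac{\pi_{pM}(j)}{(1-p)(1-\delta)}
\end{equation}
for all $p,\delta\in(0,1)$, and also
\begin{equation}\label{stir}
b_{n,k/n}(k)=\frac{m(k)\,m(n-k)}{m(n)}\ge m(k).
\end{equation}

Assuming Theorem \ref{blend} and Lemma \ref{site}, we can prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=k/n$ and $N=W(-K_1,\dots,-K_k)$. Put $\delta=\theta^2$ if $\theta\le\theta_0$, and $\delta=1/2$ otherwise. Replacing $K_i$ by $t_iK_i$ changes neither $N$ nor $D$, so we may assume that Theorem \ref{blend} holds with all $t_i=1$.

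For a multi-index $j=(j_1,\dots,j_k)$ with sum $|j|=k$ write $y_j=W(K_1[j_1],\dots,K_k[j_k])$. Given $\Lambda\in[0,\infty)^k$ with sum $|\Lambda|>0$, let $L=|\Lambda|^{-1}\sum\Lambda_iK_i$. By multilinearity,
\begin{eqnarray}
\sum_{|j|=k}y_j\prod_{i=1}^k\pi_{\Lambda_i}(j_i)
&=&\sum_{S\subset\{1,\dots,k\}}\delta^{|S|}(1-\delta)^{k-|S|}P_{|\Lambda|}(k-|S|)\,W(K_S,L[k-|S|])\nonumber\\
&\le& m(|\Lambda|)\,W\big(\delta K_1+(1-\delta)L,\dots,\delta K_k+(1-\delta)L\big)\nonumber\\
&\le& m(|\Lambda|)\,D.\label{pois}
\end{eqnarray}

For a vector $M=(M_1,\dots,M_k)$ of positive integers with sum $n$ write $v_M=V(K_1[M_1],\dots,K_k[M_k])$. We apply Lemma \ref{aco} to this list of $n$ bodies. With ${\bf 1}=(1,\dots,1)$ it gives
\begin{equation}\label{rec}
N\le\sum_{j}y_j\,\frac{v_{M+{\bf 1}-j}}{v_M}\prod_{i=1}^k\binom{M_i}{j_i}
\le\frac{\binom nk}{m(k)}\sum_{j}y_j\,\frac{v_{M+{\bf 1}-j}}{v_M}\prod_{i=1}^kb_{M_i,p}(j_i).
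\end{equation}
The sums run over $|j|=k$, $j_i\le M_i$, and the second inequality is \eqref{stir}. Note that $M+{\bf 1}-j$ is again a vector of positive integers with sum $n$.

Suppose that $\theta\le\theta_0$. Among these finitely many vectors choose $M$ maximizing $v_M/\prod_i\omega(M_i)$. Then
\[ \frac{v_{M+{\bf 1}-j}}{v_M}\le\prod_{i=1}^k\frac{\omega(M_i+1-j_i)}{\omega(M_i)}. \]
Hence, by \eqref{rec}, Lemma \ref{site} and \eqref{pois},
\[ N\le\binom nk D\int\frac{m(|\Lambda|)}{m(k)}\,d\rho_{M_1}(\Lambda_1)\cdots d\rho_{M_k}(\Lambda_k). \]
On the support of the product measure $|\Lambda|\ge(1-4\theta)pn=(1-4\theta)k$, and so $m(|\Lambda|)\le m(k)/(1-4\theta)$. We conclude that
\[ N\le\frac{(1+C\eta)^k}{1-4\theta}\binom nk D, \]
as required.

If $\theta>\theta_0$, choose $M$ maximizing $v_M$. Then \eqref{rec}, \eqref{crude} and \eqref{pois}, with $\delta=1/2$ and $\Lambda=pM$, give
\begin{equation}\label{four}
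N\le4^k\binom nkD.
\end{equation}
This suffices, since $e^{-1/\theta}\ge e^{-1/\theta_0}$. Finally, if $k\le n/(2\log n)^9$ then $\theta\le1/(2\log n)$ and $ke^{-1/\theta}\le1/n$, which gives the second assertion.
\end{proof}

We pause for one consequence. It was conjectured in \cite{AA}, and now follows from \cite{KM}, that simplices maximize the relative volume of the unbalanced difference body $K-\varepsilon K$. For small $\varepsilon$ we obtain an asymptotic version for $n$ different bodies.

\begin{cor}
Let $n\ge C$ and $0\le\varepsilon\le(\log n)^{-19}$. For any convex bodies $K_1,\dots,K_n\subset\RR^n$,
\[ V(K_1-\varepsilon K_1,\dots,K_n-\varepsilon K_n)\le\Big(1+\frac C{\log n}\Big)\sum_{k=0}^n\binom nk^2\varepsilon^k\;V(K_1,\dots,K_n). \]
\end{cor}

Indeed, expand the left hand side according to the number $k$ of reflected bodies. For $k\le n/(2\log n)^9$ use Theorem \ref{main}. The proof of \eqref{four} is valid for every $k\le n/2$, so by symmetry \eqref{four} holds for all $k$. Each remaining $k$ therefore contributes at most $4^k\binom nk^2\varepsilon^kD\le(4e^2\varepsilon n^2/k^2)^kD\le2^{-k}D$, and the sum of these terms is at most $CD/\log n$.

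\medskip

The proof of Theorem \ref{blend} rests on two lemmas. The first is a consequence of the Alexandrov--Fenchel inequality.

\begin{lemma}\label{perron}
Let $B_1,\dots,B_k$ be convex bodies, and set
\[ a_i(A)=\frac{W(B_1,\dots,B_{i-1},A,B_{i+1},\dots,B_k)}{W(B_1,\dots,B_k)}. \]
Then the Perron eigenvalue $r$ of the positive matrix $(a_i(B_j))_{i,j}$ is at most $k$.
\end{lemma}

\begin{proof}
Let $x$ be a positive right eigenvector and $Z=\sum x_jB_j$, so that $a_i(Z)=rx_i$. Fix $i\ne j$. Let $\langle A,A'\rangle$ be the value of $W$ when $B_i,B_j$ are replaced by $A,A'$, divided by $W(B_1,\dots,B_k)$. The bodies $A=x_iB_i$ and $A'=x_jB_j$ satisfy $\langle A,Z\rangle=\langle A',Z\rangle=rx_ix_j$. Applying the Alexandrov--Fenchel inequality to $A+tZ$ and $A'+tZ$, and letting $t\to\infty$, we get $\langle A,A\rangle+\langle A',A'\rangle\le2\langle A,A'\rangle$. That is,
\[ a_i(B_j)\frac{x_j}{x_i}+a_j(B_i)\frac{x_i}{x_j}\le2. \]
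This also holds for $i=j$. Summing over all $i$ and $j$ gives $2kr\le2k^2$.
\end{proof}

Let $\Delta=\{\lambda\in[0,1]^k:\sum\lambda_i=1\}$, and for $x\in[0,\infty)^k$ write $L_x=\sum x_iK_i$.

\begin{lemma}\label{quasi}
For $\delta\in(0,1)$, the function $\lambda\mapsto W(\delta K_1+(1-\delta)L_\lambda,\dots,\delta K_k+(1-\delta)L_\lambda)$ has convex superlevel sets in $\Delta$.
\end{lemma}

\begin{proof}
We use the following results of Br\"and\'en and Huh \cite{BH}. Volume polynomials of convex bodies are Lorentzian. The class of Lorentzian polynomials is closed under products, derivatives in non-negative directions, and setting variables to zero. Lorentzian polynomials are log-concave on the positive orthant.

In particular $Q(x)=W(L_x[k])/k!$ is Lorentzian, and so is
\[ \prod_{i=1}^k\big((1-\delta)\partial_z+\delta\partial_{x_i}\big)\big[(z/l)^lQ(x)\big] \]
for every integer $l\ge 1$. Setting $z=l$ and letting $l\to\infty$, we see that
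\[ F(x)=\sum_{S\subset\{1,\dots,k\}}\delta^{|S|}(1-\delta)^{k-|S|}\,\frac{W(K_S,L_x[k-|S|])}{(k-|S|)!} \]
is log-concave on $[0,\infty)^k$. Let $f(x)=F(x)e^{-\sum x_i}$ on this orthant and $f=0$ elsewhere. Then $f$ is log-concave and integrable, with $f(0)>0$. For such $f$, a theorem of Ball \cite{Ball} (see \cite[Theorem 2.5.5]{BGVV}) states that the sets $\{x:\int_0^\infty f(ux)\,du\ge c\}$ are convex. For $x=\lambda\in\Delta$ the integration cancels the factorials, and the integral equals the function in the statement.
\end{proof}

We can now prove Theorem \ref{blend}. As in the proofs of the van der Waerden conjecture by Egorychev \cite{Ego} and Falikman \cite{Fal}, the Alexandrov--Fenchel inequality is applied at an extremal point. Here that point is a saddle point.

\begin{proof}[Proof of Theorem \ref{blend}]
Let $H=\{s\in\RR^k:\sum s_i=0\}$. For $s\in H$ and $\lambda\in\Delta$ put $L=\sum\lambda_ie^{s_i}K_i$ and $B_i=\delta e^{s_i}K_i+(1-\delta)L$, and define
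\[ G(\delta,s,\lambda)=\log W(B_1,\dots,B_k),\qquad \Phi(\delta)=\min_{s\in H}\max_{\lambda\in\Delta}G(\delta,s,\lambda). \]
For each $i$ we have
\begin{equation}\label{coer}
W(B_1,\dots,B_k)\ge\big((1-\delta)\lambda_ie^{s_i}\big)^kW(K_i[k]).
\end{equation}
So $\max_\lambda G\to\infty$ as $s\to\infty$ in $H$, locally uniformly in $\delta\in(0,1)$. Hence the minimum is attained and $\Phi$ is continuous on $(0,1)$. We must show that $\Phi(\delta)\le\log D$. Taking $s=0$ gives $\limsup_{\delta\to1}\Phi(\delta)\le\log D$, so it is enough to prove that $\Phi$ is non-decreasing.

Fix $\delta$. The function $G$ is convex in $s$, being the logarithm of a positive combination of exponentials. It is quasi-concave in $\lambda$, by Lemma \ref{quasi} applied to the bodies $e^{s_i}K_i$. By Sion's minimax theorem \cite{Sion} it has a saddle point $(s^*,\lambda^*)$. After rescaling the $K_i$, which does not change $\Phi$, we may assume $s^*=0$. Let $L$ and $B_i$ be the bodies at the saddle point, and let $a_i$ be as in Lemma \ref{perron}. Since $a_i(B_i)=1$,
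\begin{equation}\label{one}
\delta a_i(K_i)+(1-\delta)a_i(L)=1.
\end{equation}

The partial derivatives $\partial G/\partial s_j$ add up to $k$ by homogeneity, and at a minimum over $H$ they are all equal. Thus
\[ \delta a_j(K_j)+(1-\delta)\lambda^*_j\sum_ia_i(K_j)=1,\qquad j=1,\dots,k. \]
By \eqref{one} we have $\delta a_j(K_j)<1$, and so $\lambda_j^*>0$ for all $j$. The maximum over $\Delta$ is therefore attained in its relative interior, and $\partial G/\partial\lambda_j=(1-\delta)\sum_ia_i(K_j)$ does not depend on $j$. Write $\sum_ia_i(K_j)=r$.

The bodies $L$ and $B_j$ are convex combinations of $K_1,\dots,K_k$, so also $\sum_ia_i(L)=\sum_ia_i(B_j)=r$. In other words, all the column sums of the matrix $(a_i(B_j))$ equal $r$. Hence $r$ is its Perron eigenvalue, and $r\le k$ by Lemma \ref{perron}. Using \eqref{one} again,
\[ \frac{\partial G}{\partial\delta}(\delta,s^*,\lambda^*)=\sum_i\big(a_i(K_i)-a_i(L)\big)=\frac1\delta\sum_i\big(1-a_i(L)\big)=\frac{k-r}{\delta}\ge0. \]

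Since all $\lambda_j^*>0$, every monomial of degree $k$ in $e^{s_1},\dots,e^{s_k}$ occurs in $e^{G}$ with a positive coefficient. So $G(\delta+h,\cdot,\lambda^*)$ is strictly convex on $H$, and by \eqref{coer} it tends to infinity uniformly for small $h$. Its minimizer $s_h$ therefore tends to $s^*$ as $h\downarrow0$, and
\[ \Phi(\delta+h)\ge G(\delta+h,s_h,\lambda^*)=G(\delta,s_h,\lambda^*)+h\frac{\partial G}{\partial\delta}(\delta,s^*,\lambda^*)+o(h)\ge\Phi(\delta)+o(h). \]
The continuous function $\Phi$ has non-negative lower right derivative at every point, and is thus non-decreasing.
\end{proof}

It remains to compare the binomial law with mixtures of the laws $\pi_\Lambda$.

\begin{proof}[Proof of Lemma \ref{site}]
Throughout, $\theta$ is smaller than a suitable absolute constant. Fix $M$ and write $\mu=pM$. We say that a function of $j\in\{0,\dots,M\}$ has \emph{cost} at most $c$ if it is bounded above by $\int\pi_\Lambda(j)\,d\rho(\Lambda)$, for some positive measure $\rho$ on $[(1-4\theta)\mu,\infty)$ of mass at most $c$. By \eqref{crude}, $b_{M,p}$ always has cost at most $2$.

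\smallskip
\emph{Step 1: if $1/2\le\mu\le2$, then $b_{M,p}$ has cost at most $1+C\eta$.}
In the variable $z=1+u$, the generating functions of $b_{M,p}$ and $\pi_\Lambda$ are $(1+pu)^M$ and $(1+\delta u)e^{\Lambda u}$. Put
\[ J=\lceil1/\theta\rceil,\qquad R=4J^2,\qquad E(w)=(1+pw/\delta)^Me^{-\mu w/\delta}. \]
For $|w|\le R$ we have $|pw/\delta|\le C\theta^5$ and $|\log E(w)|\le M|pw/\delta|^2\le C\theta$, so $|E(w)-1|\le C\theta$. The entire function
\[ T(w)=\frac{E(w)-E(-1)}{1+w}=\sum_{l\ge0}\tau_lw^l \]
has real coefficients and is bounded by $C\theta/R$ on $|w|=R$. Hence $|\tau_l|\le C\theta R^{-l-1}$.

Let $g$ be a real polynomial of degree at most $J$. Markov's inequality on $[0,1]$ states that $\|g'\|_\infty\le2J^2\|g\|_\infty$. It implies $\|g\|_\infty\le8J^2\|g\|_1$, and so $|g^{(l)}(0)|\le2R(R/2)^l\|g\|_1$. Therefore
\[ \Big|\sum_l(-1)^l\tau_lg^{(l)}(0)\Big|\le C\theta\int_0^1|g|. \]
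By the Hahn--Banach theorem this functional is given, on such polynomials, by integration against a function $\psi$ supported on $[0,1]$ with $|\psi|\le C\theta$. Taking $g(x)=(-x)^l/l!$, we see that $\int\psi(x)e^{-wx}dx$ and $T(w)$ have the same Taylor coefficients up to order $J$. Both are bounded by $1$ on the unit disc. So for $|w|\le3\delta$ they differ by at most $2(3\delta)^{J+1}\le2\eta$.

Define $\sigma(x)=E(-1)e^{-x}+\psi(x)$ on $[0,2/\theta]$. It is non-negative, since $E(-1)\ge1-C\theta$. For $|w|\le3\delta$,
\[ \int_0^{2/\theta}e^{-wx}\sigma(x)\,dx=\frac{E(-1)}{1+w}+T(w)+O(\eta)=\frac{E(w)}{1+w}+O(\eta). \]
Consider $\nu(j)=\int_0^{2/\theta}\pi_{\mu-\delta x}(j)\sigma(x)\,dx$, and note that here $\mu-\delta x\ge\mu-2\theta\ge(1-4\theta)\mu$. For $|u|\le3$, with $w=\delta u$, the generating function of $\nu$ equals
\[ (1+w)e^{\mu u}\int_0^{2/\theta}e^{-wx}\sigma(x)\,dx=(1+pu)^M+O(\eta). \]
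At $u=0$ this gives $\int\sigma\le1+C\eta$, and Cauchy's estimate on $|z|=2$ gives $b_{M,p}(j)\le\nu(j)+C\eta2^{-j}$. Finally $P_x\le e^\mu P_{\mu+x}$, so
\[ 2^{-j}=2\int_0^\infty P_x(j)e^{-x}dx\le C\int_0^\infty\pi_{\mu+x}(j)e^{-x}dx. \]
Thus $2^{-j}$ has cost at most $C$, which completes Step 1.

\smallskip
\emph{Step 2: the weight.}
Let $\omega=1+\omega_++\omega_-$, where
\[ \omega_+(M)=\exp\Big(\frac\theta p\Big(pM-\frac54\Big)\Big),\qquad \omega_-(M)=\exp\Big(\frac\theta p\Big(\frac34-pM\Big)\Big). \]
We have $\omega_\pm(M+1-j)=\omega_\pm(M)e^{\pm\theta(1-j)}$ and
\[ b_{M,p}(j)e^{\mp\theta j}=(1-p+pe^{\mp\theta})^M\,b_{M,p_\pm}(j),\qquad p_\pm=\frac{pe^{\mp\theta}}{1-p+pe^{\mp\theta}}\in[pe^{-\theta},pe^\theta]. \]
Apply \eqref{crude} to $b_{M,p_\pm}$, noting that $Mp_\pm\ge(1-4\theta)\mu$. It shows that $b_{M,p}(j)\,\omega_\pm(M+1-j)$ has cost at most $\beta_\pm\omega_\pm(M)$, where
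\[ \beta_\pm=\exp\big(\pm\theta+\mu(e^{\mp\theta}-1)+2\theta^2\big). \]
If $\mu\ge9/8$ then $\beta_+\le e^{-\theta/10}$, and otherwise $\beta_+\omega_+(M)\le\exp(2\theta-\frac{\theta}{8p})\le\eta$. If $\mu\le7/8$ then $\beta_-\le e^{-\theta/10}$. Otherwise $3/4-\mu\le-\mu/7$, and $\beta_-\omega_-(M)\le\exp(2\theta\mu-\frac{\theta\mu}{7p})\le\eta$. In all cases, then, $b_{M,p}(j)\,\omega(M+1-j)$ has cost at most
\[ c_0+e^{-\theta/10}\big(\omega_+(M)+\omega_-(M)\big)+2\eta, \]
where $c_0=1+C\eta$ if $1/2\le\mu\le2$, and $c_0=2$ otherwise. In the latter case $\omega_+(M)+\omega_-(M)\ge e^{\theta/(4p)}$, so that $(1-e^{-\theta/10})(\omega_+(M)+\omega_-(M))\ge1$. Either way the cost is at most $\omega(M)+C\eta\le(1+C\eta)\omega(M)$. Dividing by $\omega(M)$ proves the lemma.
\end{proof}

\begin{remark}
We have not tried to optimize the exponent $9$. The assumption that $k/n$ is small is needed only in Lemma \ref{site}, where a binomial law with parameter $k/n$ is approximated by a mixture of laws $\pi_\Lambda$. Theorem \ref{blend} and Lemma \ref{aco} are sharp for every $k$, so any further progress on Conjecture \ref{conj} along these lines depends on a better way of combining them.
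\end{remark}

\end{document}
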